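\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\title{The maximum HOMO-LUMO index for every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\la}{\lambda}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\maketitle

\begin{abstract}
The HL-index of a graph, a parameter originating in H\"uckel theory, is the largest absolute value of its median eigenvalues. Mohar proved that it is at most $\sqrt d$ for graphs of maximum or average degree at most $d$, and asked for its maximum value. Projective planes nearly attain his bound when $d-1$ is a prime power. For other degrees, the known lower bounds depend on gaps between primes and have unbounded error. We determine the maximum up to an additive constant for every $d$: it lies between $\sqrt d-3$ and $\sqrt d$. The lower bound comes from an explicit construction of arbitrarily large connected bipartite graphs. The construction also determines, up to an additive constant, the largest HOMO-LUMO separation and the largest energy per vertex for every degree.
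\end{abstract}

\section{Introduction}

In H\"uckel theory, the orbital energies of a molecule are read off from the eigenvalues of its graph. The two eigenvalues in the middle of the spectrum correspond to the highest occupied and the lowest unoccupied molecular orbital (HOMO and LUMO). Let $G$ be a simple graph with adjacency eigenvalues $\la_1\ge\dots\ge\la_n$, and put $H=\lfloor\frac{n+1}{2}\rfloor$ and $L=\lceil\frac{n+1}{2}\rceil$. The difference $\la_H-\la_L$ is the \DEF{HOMO-LUMO separation} of $G$. Following Fowler and Pisanski \cite{FP1,FP2}, we call
$$
   R(G)=\max\{|\la_H|,|\la_L|\}
$$
the \DEF{HL-index} of $G$. Let $R(d)$ and $\widehat R(d)$ be the suprema of $R(G)$ over all graphs of maximum degree at most $d$ and of average degree at most $d$, respectively. Mohar \cite[Theorem 2.1]{Mo} proved that
\begin{equation}
   R(d)\le\widehat R(d)\le\sqrt d\qquad\textrm{for every } d>0.
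\label{eq:upper}
\end{equation}
The incidence graph of a projective plane of order $d-1$ has eigenvalues $\pm d$ and $\pm\sqrt{d-1}$, so $R(d)\ge\sqrt{d-1}$ whenever $d-1$ is a prime power. Mohar showed that $R(3)=\sqrt2$ and asked for the value of $R(d)$ in general, suggesting that it is $\sqrt{d-1}$.

There has been considerable progress on upper bounds. Mohar and Tayfeh-Rezaie \cite{MT} proved that a connected bipartite graph of maximum degree $d\ge3$ has $R(G)\le\sqrt{d-2}$ unless it is the incidence graph of a projective plane. For $d=3$, Acharya, Jeter and Jiang \cite{AJJ} removed the assumption that the graph is bipartite. Acharya, Jiang and Zhang \cite{AJZ} proved that $R(d)\le\sqrt{d-1}$ for every integer $d\ge75$, and also when $d-1$ is a positive square.

Less is known about lower bounds when no plane of order $d-1$ is available. The usual remedy is to take a plane of a nearby prime order. By the theorem of Baker, Harman and Pintz \cite{BHP} on gaps between primes, this gives $R(d)\ge\sqrt d-O(d^{1/40})$. The same error term appears in the work of van Dam, Haemers and Koolen \cite{DHK} on regular graphs of large energy. The known bound on prime gaps under the Riemann Hypothesis \cite{Cr} reduces the error to $O(\log d)$. To get a bounded error in this way, one would need a prime power within distance $O(\sqrt d)$ of every $d$.

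We give a construction that does not depend on the distribution of primes. Our main result (Theorem \ref{thm:main}) is that
$$
   \sqrt d-3<R(d)\le\widehat R(d)\le\sqrt d\qquad\textrm{for every } d>0.
$$
The graphs that give the lower bound are connected and bipartite, and they can be taken arbitrarily large. For infinitely many $d$ their HL-index exceeds $\sqrt d-\frac12$ (Theorem \ref{thm:family}). This improves on the infinite families of \cite{MT}, which require $d-1$ to be a prime power and have HL-index slightly below $\sqrt{d-1}-1$. Consequences for regular graphs and their energy are given in Section \ref{sect:regular}.

We do not determine $R(d)$ exactly. For the HOMO-LUMO separation, an exact answer would decide for which orders projective planes exist. We begin by proving this (Theorem \ref{thm:separation}).

\section{The extremal case}
\label{sect:extremal}

The following theorem shows that the HOMO-LUMO separation is at most $2\sqrt{d-1}$, including for those degrees where $R(d)\le\sqrt{d-1}$ is still open. As in \cite{MT}, the proof turns a gap in the spectrum into a positive semidefinite matrix; see also Guo and Zhang \cite{GZ}. Those papers treat gaps centered at $0$, while here the center is not known in advance.

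\begin{theorem}
\label{thm:separation}
Let $d\ge4$ be an integer and let $G$ be a graph of maximum degree at most $d$. If\/ $\la_H-\la_L\ge2\sqrt{d-1.01}$, then every component of $G$ is the incidence graph of a projective plane of order $d-1$, and $\la_H-\la_L=2\sqrt{d-1}$.
\end{theorem}

\begin{proof}
Write $\la_H=c+r$ and $\la_L=c-r$, so that $r\ge\sqrt{d-1.01}$. By (\ref{eq:upper}) we have $r+|c|=R(G)\le\sqrt d$. Hence
$$
   |c|\le\sqrt d-\sqrt{d-1.01}\le2-\sqrt{2.99}<0.271.
$$
Let $A$ be the adjacency matrix of $G$. No eigenvalue lies strictly between $\la_L$ and $\la_H$, so $M=(A-cI)^2-r^2I$ is positive semidefinite. Put $\eta=c^2+0.01<0.084$, and let $n_{uv}$ be the number of common neighbors of distinct vertices $u,v$. Then
$$
   M_{uu}=\deg(u)+c^2-r^2\le1+\eta\qquad\textrm{and}\qquad M_{uv}=n_{uv}-2cA_{uv}.
$$
Since $M_{uu}\ge0$, all degrees are at least 3. Since $M_{uv}\le1+\eta$, we have $n_{uv}\le1$.

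Let $u$ be any vertex. A neighbor of $u$ has at least two further neighbors, at most one of which is adjacent to $u$. Thus there is a vertex $w$ at distance 2 from $u$, and $M_{uw}=1$. Choose a neighbor $x$ of $u$ that is not adjacent to $w$. Then $M_{ux}-M_{wx}=j-2c$ for some integer $j$. The Cauchy-Schwarz inequality for $M$ gives
$$
   (j-2c)^2\le(M_{uu}+M_{ww}-2M_{uw})\,M_{xx}\le2\eta(1+\eta)<0.43^2.
$$
As $2|c|<0.542$, this forces $j=0$. The same inequality now gives $4c^2\le2.17(c^2+0.01)$, and hence $|c|<0.11$ and $\eta<0.022$. From $M_{uu}M_{ww}\ge M_{uw}^2=1$ we get $M_{uu}>0.97$. If $\deg(u)$ were less than $d$, we would have $M_{uu}\le\eta$. Therefore $G$ is $d$-regular.

Suppose that $u,v,w$ are distinct vertices with $n_{uv}=n_{vw}=1$ and $n_{uw}=0$. Let $z$ be the vector with entries $1,-1,1$ at $u,v,w$ and zero elsewhere. Then
$$
   z^TMz\le3(1+\eta)-4+4c(A_{uv}+A_{vw}-A_{uw})<3.066-4+0.88<0,
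$$
a contradiction. So the relation of being equal or having a common neighbor is transitive. It follows that any two distinct vertices joined by a walk of even length have exactly one common neighbor.

In a non-bipartite component this applies to all pairs of vertices. By the Friendship Theorem \cite{ERS}, a finite graph with this property has a vertex adjacent to all others. The component would then be $K_{d+1}$, contradicting $n_{uv}\le1$. Thus every component is bipartite and $d$-regular, and any two vertices in the same part have exactly one common neighbor. Such a graph is the incidence graph of a projective plane of order $d-1$.
\end{proof}

\section{Arbitrary degrees}
\label{sect:main}

By the Bruck-Ryser theorem \cite{BR}, there are infinitely many $d$ for which the extremal graphs of Theorem \ref{thm:separation} do not exist. Nevertheless, we can always come within a constant of their median eigenvalues.

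\begin{theorem}
\label{thm:main}
For every real number $d\ge6$, there are infinitely many connected regular bipartite graphs $G$ of degree at most $d$ with $R(G)>\sqrt d-3$. Consequently,
$$
   \sqrt d-3<R(d)\le\widehat R(d)\le\sqrt d\qquad\textrm{for every } d>0.
$$
\end{theorem}

This will follow from the next theorem. The degrees occurring in it have gaps of size only $O(\sqrt d)$.

\begin{theorem}
\label{thm:family}
Let $q$ be a power of\/ $2$, let $k$ be an even integer with $2\le k\le q$, and let $d=(k+1)q$. Then there are infinitely many connected $d$-regular bipartite graphs $G$ with
$$
   R(G)=\sqrt{kq}=\sqrt{d-q}.
$$
In particular, if $k=q$, then $R(G)=\sqrt{d+\frac14}-\frac12$.
\end{theorem}

A regular bipartite graph of positive degree has a square biadjacency matrix $B$. Its eigenvalues are the singular values of $B$ and their negatives, so its HL-index is the smallest singular value of $B$. If negative entries were allowed, the ideal choice would be a \DEF{weighing matrix} of weight $d$, that is, a square matrix $W$ with entries $0,\pm1$ and $WW^T=dI$. We shall imitate a weighing matrix of weight $k$ by a matrix of zeros and ones with row sums $kq$. The imitation fails on a $1/q$ fraction of the dimensions, and we repair this by adding $q$ edges at each vertex.

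The closest earlier construction known to us is due to Dawson \cite{Da} and de Launey and Dawson \cite{dLD}. They use quadratic forms over a field of odd order $q$ to turn a Hadamard matrix of order $k$ into a generalized Hadamard matrix of order $kq$. Their signs are values of the quadratic character, and their general result needs $q$ to be exponentially large in $k$. We need $k$ and $q$ to be comparable. To achieve this, we work in characteristic 2 and obtain the signs from the trace form.

From now on, $q=2^m$ with $m\ge1$, and $\FF$ is the field with $q$ elements. Let $\Tr$ be the trace from $\FF$ to $\ZZ_2$, and let $\psi(x)=(-1)^{\Tr(x)}$. Then
\begin{equation}
   \psi(x+y)=\psi(x)\psi(y)\qquad\textrm{and}\qquad\psi(x^2)=\psi(x).
\label{eq:psi}
\end{equation}
The bilinear form $\Tr(xy)$ is nondegenerate, so the matrix $\Psi=(\psi(xy))_{x,y\in\FF}$ satisfies $\Psi\Psi^T=qI$.

It is classical that weighing matrices of every weight exist \cite{GPW}. The point of our first lemma is that their signs can be given by an inner product of dimension only $m$. The proof uses anticommuting tensor products, a device going back to Jordan and Wigner \cite{JW}.

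\begin{lemma}
\label{lem:weighing}
Let\/ $U=(\ZZ_2^2)^m$ and let $k$ be an integer with $1\le k\le q$. There exist a set $D\subseteq U\setminus\{0\}$ of size $k$ and elements $\alpha_u,\beta_u\in\FF$ $(u\in U)$ such that the $U\times U$ matrix $W$ with entries
$$
   W_{uv}=\begin{cases}\psi(\alpha_u\beta_v)&\textrm{if } u+v\in D,\\ 0&\textrm{otherwise}\end{cases}
$$
satisfies $WW^T=kI$.
\end{lemma}

\begin{proof}
Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $(e,f)\in\ZZ_2^2$, put $N_{(e,f)}=(Z^fX^e)\otimes X^f$. The rows and columns of this matrix are indexed by $\ZZ_2^2$. The only nonzero entry in row $(a,b)$ lies in column $(a+e,b+f)$ and equals $(-1)^{af}$.

The matrices $P=N_{(1,0)}=X\otimes I$ and $Q=N_{(0,1)}=Z\otimes X$ are symmetric, and they satisfy $P^2=Q^2=I$ and $PQ=-QP$. Moreover, $N_{(0,0)}=I$ and $N_{(1,1)}=QP$. Hence $S=P+Q$ and $T=QP$ satisfy
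\begin{equation}
   S^T=S,\qquad T^T=-T,\qquad S^2=2I,\qquad T^2=-I,\qquad ST=-TS.
\label{eq:ST}
\end{equation}
For $D\subseteq U$, define
$$
   N(D)=\sum_{(\delta_1,\dots,\delta_m)\in D}N_{\delta_1}\otimes\dots\otimes N_{\delta_m}.
$$
We first find a set $D\subseteq U\setminus\{0\}$ of size $k$ such that $N(D)N(D)^T=kI$.

If $k=q$, take $D=\{(1,0),(0,1)\}^m$. Then $N(D)=S^{\otimes m}$, and we are done by (\ref{eq:ST}). Suppose that $k<q$. For $0\le i<m$, let
$$
   D_i=\{(1,0),(0,1)\}^i\times\{(1,1)\}\times\{(0,0)\}^{m-i-1}.
$$
These sets are pairwise disjoint, they do not contain $0$, and $|D_i|=2^i$. By (\ref{eq:ST}), the matrix
$$
   E_i=N(D_i)=S^{\otimes i}\otimes T\otimes I^{\otimes(m-i-1)}
$$
is skew-symmetric, and $E_i^2=-2^iI$. If $i<j$, then the factors of $E_i$ and $E_j$ in position $i+1$ are $T$ and $S$, which anticommute. Their factors in every other position commute. Thus $E_iE_j=-E_jE_i$. Write $k=\sum_{i\in\Lambda}2^i$ with $\Lambda\subseteq\{0,\dots,m-1\}$, and take $D=\bigcup_{i\in\Lambda}D_i$. Then $|D|=k$ and
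$$
   N(D)N(D)^T=-\Bigl(\sum_{i\in\Lambda}E_i\Bigr)^2=-\sum_{i\in\Lambda}E_i^2=kI.
$$

It remains to express the signs in the required form. Choose bases $\xi_1,\dots,\xi_m$ and $\zeta_1,\dots,\zeta_m$ of $\FF$ over $\ZZ_2$ that are dual with respect to the form $\Tr(xy)$. For $u=((a_1,b_1),\dots,(a_m,b_m))$, put $\alpha_u=\sum a_i\xi_i$ and $\beta_u=\sum b_i\zeta_i$. If $\delta=((e_1,f_1),\dots,(e_m,f_m))$ belongs to $D$, then the $(u,u+\delta)$-entry of $N(D)$ is
$$
   (-1)^{a_1f_1+\dots+a_mf_m}=\psi(\alpha_u\beta_\delta).
$$
All other entries of $N(D)$ are zero. Since $\beta_{u+\delta}=\beta_u+\beta_\delta$, the matrix $W$ is obtained from $N(D)$ by multiplying each row $u$ by the sign $\psi(\alpha_u\beta_u)$. Therefore $WW^T=kI$.
\end{proof}

Fix $D$, $\alpha_u$, $\beta_u$ and $W$ as in Lemma \ref{lem:weighing}. For $u,v\in U$ and $x,y\in\FF$, let
$$
   \varphi_{uv}(x,y)=xy+\beta_v^2x^2+\alpha_u^2y^2.
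$$
The next lemma shows that every nontrivial additive character of $\FF$ recovers the same matrix $W$ from these quadratic forms. This is the step that needs characteristic 2.

\begin{lemma}
\label{lem:character}
Let $c\in\FF\setminus\{0\}$. Let $M_c$ be the matrix indexed by $U\times\FF$ whose entry in row $(u,x)$ and column $(v,y)$ is $\psi(c^2\varphi_{uv}(x,y))$ if $u+v\in D$, and is zero otherwise. Then all singular values of $M_c$ are equal to $\sqrt{kq}$.
\end{lemma}

\begin{proof}
By (\ref{eq:psi}), we have
\begin{align*}
   \psi\bigl(c^2\varphi_{uv}(x,y)\bigr)
   &=\psi\bigl(c^2xy+(c\beta_vx)^2+(c\alpha_uy)^2\bigr)\\
   &=\psi\bigl(c^2xy+c\beta_vx+c\alpha_uy\bigr)\\
   &=\psi(\alpha_u\beta_v)\,\psi\bigl((cx+\alpha_u)(cy+\beta_v)\bigr).
\end{align*}
The maps $(u,x)\mapsto(u,cx+\alpha_u)$ and $(v,y)\mapsto(v,cy+\beta_v)$ are permutations of $U\times\FF$. So $M_c$ is obtained from $W\otimes\Psi$ by permuting rows and columns. The lemma follows, since $(W\otimes\Psi)(W\otimes\Psi)^T=kqI$.
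\end{proof}

We can now define the graphs. Their eigenvalues are found by decomposing over the characters of $\FF$, as is done for Abelian lifts in \cite{MT}.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $\ell$ be a positive integer. We define a bipartite graph $G_\ell$ whose two parts are copies of $\ZZ_\ell\times U\times\FF\times\FF$. A vertex $(i,u,x,s)$ in the first part is adjacent to a vertex $(j,v,y,t)$ in the second part if one of the following holds:
\begin{itemize}
\item[(i)] $j=i$, \ $u+v\in D$, \ and \ $s+t=\varphi_{uv}(x,y)$;
\item[(ii)] $j=i+1$, \ $v=u$, \ and \ $y=x$.
\end{itemize}
Since $0\notin D$, the two conditions exclude each other. Every vertex lies on $kq$ edges of type (i) and $q$ edges of type (ii), so $G_\ell$ is a simple $d$-regular graph.

Partition the biadjacency matrix $B$ of $G_\ell$ into $q\times q$ blocks by fixing $(i,u,x)$ and $(j,v,y)$. For $\gamma\in\FF$, let $\Pi_\gamma$ be the permutation matrix whose $(s,t)$-entry is 1 precisely when $s+t=\gamma$. The blocks of type (i) are the matrices $\Pi_{\varphi_{uv}(x,y)}$, the blocks of type (ii) are equal to the all-ones matrix $J$, and all remaining blocks are zero.

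The vectors $f_c=q^{-1/2}(\psi(c^2t))_{t\in\FF}$, where $c\in\FF$, form an orthonormal basis, because squaring permutes $\FF$. They satisfy
$$
   \Pi_\gamma f_c=\psi(c^2\gamma)f_c,\qquad Jf_0=qf_0,\qquad Jf_c=0\quad(c\ne0).
$$
So this basis diagonalizes all blocks simultaneously, and $B$ is orthogonally similar to a direct sum of matrices $B_c$ $(c\in\FF)$ indexed by $\ZZ_\ell\times U\times\FF$.

For $c\ne0$, the blocks of type (ii) contribute nothing, and $B_c=I_\ell\otimes M_c$. By Lemma \ref{lem:character}, all singular values of $B_c$ are equal to $\sqrt{kq}$.

For $c=0$ we have
$$
   B_0=I_\ell\otimes A_D\otimes J+q\,C\otimes I\otimes I,
$$
where $C$ is the permutation matrix of $i\mapsto i+1$ on $\ZZ_\ell$, and $A_D$ is the adjacency matrix of the Cayley graph of $U$ with connection set $D$. The matrices $C$, $A_D$ and $J$ are normal, and tensor products of their eigenvectors give an orthonormal eigenbasis of $B_0$. Hence the singular values of $B_0$ are the numbers $|\mu\nu+q\omega|$, where $\omega$, $\mu$ and $\nu$ are eigenvalues of $C$, $A_D$ and $J$, respectively.

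Here $|\omega|=1$ and $\nu\in\{0,q\}$. Furthermore, $\mu=\sum_{\delta\in D}\chi(\delta)$ for some character $\chi$ of $U$. This is a sum of $k$ terms equal to $\pm1$, and $k$ is even, so $\mu$ is an even integer. Every even integer is at distance at least 1 from the unit circle. Consequently, all singular values of $B_0$ are at least $q\ge\sqrt{kq}$.

We have shown that the smallest absolute value of an eigenvalue of $G_\ell$ is $\sqrt{kq}$. Let $G$ be a component of $G_\ell$ that has $\sqrt{kq}$ as an eigenvalue. Then $G$ is connected, bipartite and $d$-regular, and $R(G)=\sqrt{kq}$. Starting in the first part and following an edge of type (ii) and then an edge of type (i), we return to the first part with the first coordinate increased by 1. Thus $G$ has at least $\ell$ vertices. Since $\ell$ is arbitrary, we obtain infinitely many graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
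If $6\le d<12$, we apply Theorem \ref{thm:family} with $q=k=2$. The resulting graphs have degree 6 and HL-index $2>\sqrt d-3$.

Suppose that $d\ge12$. Let $q$ be the smallest power of 2 such that $d<q(q+3)$, and note that $q\ge4$. Let $k$ be the largest even integer with $(k+1)q\le d$. Then $k<q+2$, and hence $k\le q$. If $q=4$, then $k\ge2$ since $d\ge12$. If $q\ge8$, then the minimality of $q$ gives
$$
   d\ge\tfrac q2\bigl(\tfrac q2+3\bigr)>\bigl(\tfrac q4+1\bigr)q,
$$
so $k\ge q/4$ because $q/4$ is even. In both cases, $2\le k\le q$ and $\sqrt{kq}\ge q/2$.

Theorem \ref{thm:family} provides infinitely many connected regular bipartite graphs $G$ of degree $(k+1)q\le d$ with $R(G)=\sqrt{kq}$. By the maximality of $k$, we have $d<(k+3)q$. Therefore
$$
   \sqrt d-R(G)=\frac{d-kq}{\sqrt d+\sqrt{kq}}<\frac{3q}{2\sqrt{kq}}\le3.
$$
This proves the first statement and shows that $R(d)>\sqrt d-3$ for $d\ge6$. For $d<6$ this inequality is trivial, and the upper bound is (\ref{eq:upper}).
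\end{proof}

The graphs in Theorem \ref{thm:main} are bipartite, so their HOMO-LUMO separation is $2R(G)$. Together with Theorem \ref{thm:separation}, this gives the following.

\begin{corollary}
\label{cor:separation}
Let $d\ge4$ be an integer, and let $s(d)$ be the supremum of $\la_H-\la_L$ over all graphs of maximum degree at most $d$. If there is a projective plane of order $d-1$, then $s(d)=2\sqrt{d-1}$. Otherwise,
$$
   2\sqrt d-6<s(d)\le2\sqrt{d-1.01}.
$$
\end{corollary}

\section{Regular graphs and their energy}
\label{sect:regular}

The graphs in Theorem \ref{thm:main} may have degree smaller than $d$. If we do not insist that they be bipartite, we can make the degree exactly $d$. At the same time we obtain a bound on the \DEF{energy per vertex}, $\mathcal E(G)=\frac1n\sum_{i=1}^n|\la_i|$.

Every $d$-regular graph satisfies $\sum\la_i^2=nd$, and hence $\mathcal E(G)\le\sqrt d$. Van Dam, Haemers and Koolen \cite{DHK} proved a sharper bound that is attained by projective planes. For every large $d$ they also constructed a $d$-regular graph with $\mathcal E(G)\ge\sqrt d-d^{1/40}$. We can replace their error term by a constant.

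\begin{theorem}
\label{thm:regular}
Let $d\ge3$ be an integer.

{\rm (a)} There is a connected $d$-regular graph $G$ with $\la_H(G)>\sqrt d-4$ and $\mathcal E(G)>\sqrt d-3$.

{\rm (b)} There are infinitely many connected $d$-regular graphs $G$ with $\la_H(G)>\sqrt d-6$ and $\mathcal E(G)>\sqrt d-4$.
\end{theorem}

\begin{proof}
For every $d'\ge1$ there is a connected bipartite graph $G_0$ that is regular of degree $d_0$, where $1\le d_0\le d'$, and has $R(G_0)>\sqrt{d'}-3$. For $d'\ge6$ this follows from Theorem \ref{thm:main}, and otherwise we take $G_0=K_2$.

Let $K$ be a connected $(d-d_0)$-regular graph with eigenvalues $\mu_1\ge\dots\ge\mu_p$. The Cartesian product $G=G_0\,\Box\,K$ is connected and $d$-regular, and its eigenvalues are the sums $\la_i(G_0)+\mu_j$. Half of the eigenvalues of $G_0$ are at least $R(G_0)$, so
$$
   \la_H(G)\ge R(G_0)+\mu_p.
$$
Since $\sum_j\mu_j=0$, we also have $\frac1p\sum_j|\la_i(G_0)+\mu_j|\ge|\la_i(G_0)|\ge R(G_0)$ for every $i$. Hence $\mathcal E(G)\ge R(G_0)$.

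To prove (a), take $d'=d$ and let $K$ be the complete graph of order $d-d_0+1$. Then $\mu_p\ge-1$.

To prove (b), take $d'=d-2$. Then $R(G_0)>\sqrt{d-2}-3>\sqrt d-4$ and $d-d_0\ge2$. Choose an arbitrarily large connected $(d-d_0)$-regular graph, subdivide each edge once, and let $K$ be the line graph of the result. Then $K$ is connected and $(d-d_0)$-regular, and $\mu_p\ge-2$ because $K$ is a line graph.
\end{proof}

\section{Open problems}

The constant 3 in Theorem \ref{thm:main} is unlikely to be best possible.

\begin{conjecture}
$R(d)=\sqrt d-o(1)$ as $d\to\infty$.
\end{conjecture}

This is a weak form of the answer proposed in \cite{Mo}. It would follow if the gaps between consecutive primes near $d$ were known to be $o(\sqrt d)$. Our graphs do not prove it, since each of them has $R(G)<\sqrt d-\frac12+o(1)$. We close with three further questions.

\begin{enumerate}
\item[(1)]
Is a constant loss necessary for large graphs? Suppose that infinitely many connected bipartite graphs of maximum degree at most $d$ have HL-index at least $\theta>0$. Does it follow that $\theta^2+\theta\le d$? By Theorem \ref{thm:family} with $k=q$, this would be best possible for infinitely many $d$.
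\item[(2)]
Is $R(d)<\sqrt{d-1}$ whenever $d\ge4$ is an integer and there is no projective plane of order $d-1$? Corollary \ref{cor:separation} gives the corresponding statement for the HOMO-LUMO separation.
\item[(3)]
Is there a constant $C$ such that, for every integer $d\ge3$, some $d$-regular graph has no eigenvalue of absolute value less than $\sqrt d-C$? Theorem \ref{thm:main} gives such graphs of degree at most $d$. The Cartesian products in Section \ref{sect:regular} have degree exactly $d$, but they need not retain the gap around zero.
\end{enumerate}

\end{document}
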